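\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Non-Stationary Step-Sizes Alone Give\\ Primal-Dual Splitting an Optimal Last Iterate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With fixed step-sizes, the last iterates of the Chambolle--Pock method, ADMM, and Douglas--Rachford splitting converge at a rate of order $1/\sqrt{k}$. The known ways to reach the optimal rate $1/k$ add averaging, momentum, or anchoring. We show that none of these is needed. For $\min_x f(x)+g(Kx)$ with $g$ Lipschitz continuous, a pre-defined sequence of penalty parameters gives the last iterate of the unmodified methods the optimal $\Oc(1/N)$ objective rate after $N$ iterations. Similar sequences give the optimal $\Oc(1/N^2)$ rate if $f$ is also strongly convex, or if $g$ is smooth. When $N$ is unknown, a penalty that repeatedly rises and falls gives $\Oc(\log k/k)$ at every iteration $k$, and $\Oc(\log k/k^2)$ in the strongly convex case. It also reduces the full primal-dual residual to $\Oc(\log k/k)$ on a fixed fraction of the iterations. The penalty has to fall: the best horizon-free rate of nondecreasing penalties is exactly $k^{-3/4}$. The proofs rest on a pair of comparison sequences that run in opposite directions in time, and on a nonlinear adiabatic inequality for the residual.

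\medskip\noindent\textbf{Keywords:} Non-stationary primal-dual method; ADMM; non-ergodic convergence rate; step-size schedule; composite convex minimization.

\smallskip\noindent\textbf{AMS subject classifications:} 90C25, 90C06, 65K05.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
We study the composite convex problem
\begin{equation}\label{eq:P}
F^\star:=\min_{x\in\R^p}\big\{F(x):=f(x)+g(Kx)\big\},
\end{equation}
where $K\in\R^{n\times p}$. Its Lagrange function is $\Lc(x,y):=f(x)+\ip{Kx,y}-g^*(y)$. We ask how fast the last iterate of the standard splitting methods for \eqref{eq:P} can converge if only their step-sizes may be changed.

\paragraph{A brief overview of last-iterate rates.}
Earlier work falls into three groups.

The first keeps the step-sizes fixed. Averages of the iterates then converge at the rate $\Oc(1/k)$ \cite{CP11,CP16}, which is optimal in high dimension \cite{OX,WS}. The last iterate is slower. Its rate is $o(1/\sqrt k)$, and the exponent cannot be improved \cite{DY16,HY}. The same gap occurs for the extragradient method \cite{GPDO}. Recent work on the last iterate of Douglas--Rachford splitting includes \cite{LH,San}.

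The second changes the algorithm. Tran-Dinh and Zhu \cite{TZ} combine a growing penalty with Nesterov momentum and a three-term dual update. They obtain last-iterate rates $\Oc(1/k)$ and, under strong convexity, $\Oc(1/k^2)$. Other momentum schemes appear in \cite{LL,Val}. Anchoring and related corrections give residual rates $\Oc(1/k)$ and $o(1/k)$ \cite{Kim,BN}.

The third changes only the step-sizes. Varying the penalty of ADMM is common practice, and convergence is known when the changes are summable \cite{HYW,LT}. Under strong convexity, monotone step-sizes accelerate the ergodic gap and the distance to the solution \cite{CP11,CP16}. Outside splitting, step-sizes alone partially accelerate gradient descent \cite{AP} and remove a logarithm from the last iterate of the subgradient method \cite{JNN,ZG}. Negative step-sizes make gradient descent-ascent converge on smooth unconstrained problems \cite{SA}.

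\paragraph{Motivation.}
The last iterate is the output of a proximal step, so it keeps the sparsity or low rank that averaging destroys. This is why it is returned in practice, and why \cite{TZ} set out to give it an optimal guarantee through non-stationary parameters. That guarantee, however, is for a new algorithm, and its proof depends on momentum. It leaves open whether non-stationarity by itself can repair the methods that are actually in use.

\paragraph{Our contributions.}
We show that it can. All results concern one scheme, \eqref{eq:alg} below, which contains the Chambolle--Pock method, ADMM, and Douglas--Rachford splitting. Its only free sequence is the penalty $\rho_k>0$. As in the objective bounds of \cite{TZ}, $g$ is Lipschitz continuous unless stated otherwise.
\begin{itemize}
\item[(a)] For a given horizon $N$, we give explicit penalties with $F(x^N)-F^\star=\Oc(1/N)$. We obtain $\Oc(1/N^2)$ if $f$ is strongly convex, and also if $g$ is smooth but not necessarily Lipschitz continuous. These orders are optimal.
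\item[(b)] With no horizon, a cyclic penalty gives $F(x^k)-F^\star=\Oc(\log k/k)$ for all $k$, and $\Oc(\log k/k^2)$ if $f$ is strongly convex. In the general convex case, the primal and the dual optimality residuals are both $\Oc(\log k/k)$ on a fixed fraction of the iterations.
\item[(c)] For nondecreasing penalties with no horizon, the best possible worst-case rate is exactly $k^{-3/4}$.
\item[(d)] If $\dom g^*$ is allowed to be unbounded, no penalty sequence improves the $1/\sqrt N$ residual rate. Linear constraints are nevertheless covered once the multipliers are projected onto a large ball.
\end{itemize}

\paragraph{Comparison.}
Table~\ref{tab} summarizes the rates. The orders $1/k$ and $1/k^2$ were already attained by modified algorithms. What is new, to our knowledge, is that the classical algorithms attain them at the last iterate.

Several ingredients are borrowed. A moving primal comparison point is used for the subgradient method by Zamani and Glineur \cite{ZG}; we pair it with a dual comparison point that moves backward in time. Monotonicity of the residual for a constant penalty is due to He and Yuan \cite{HY}; Lemma~\ref{le:adiabatic} extends it to varying penalties. The warm-up phases in Section~\ref{sec:strong} follow \cite{CP11}, and the lifting in Section~\ref{sec:alg} is from \cite{OV}.

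\begin{table}[ht]
\centering\small
\caption{Last-iterate rates of $F(x^k)-F^\star$. The function $g$ is Lipschitz continuous, except in the last row.}\label{tab}
\medskip
\begin{tabular}{llll}
\hline
Assumption & Method & Rate & References\\
\hline
convex $f$ & momentum & $\Oc(1/k)$ & \cite{LL,TZ,Val}\\
 & constant penalty & $o(1/\sqrt k)$, sharp exponent & \cite{DY16}\\
 & nondecreasing penalty, no horizon & $\Oc(k^{-3/4})$, sharp & \textbf{this work}\\
 & cyclic penalty, no horizon & $\Oc(\log k/k)$ & \textbf{this work}\\
 & penalty with horizon $N$ & $\Oc(1/N)$ & \textbf{this work}\\
\hline
strongly convex $f$ & momentum & $\Oc(1/k^2)$ & \cite{TZ,Val}\\
 & cyclic penalty, no horizon & $\Oc(\log k/k^2)$ & \textbf{this work}\\
 & penalty with horizon $N$ & $\Oc(1/N^2)$ & \textbf{this work}\\
\hline
smooth $g$ & penalty with horizon $N$ & $\Oc(1/N^2)$ & \textbf{this work}\\
\hline
\end{tabular}
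\end{table}

\paragraph{Paper organization.}
Section~\ref{sec:pre} fixes the assumptions. Section~\ref{sec:convex} treats the general convex case and constrained problems. Section~\ref{sec:strong} treats the strongly convex and smooth cases, and Section~\ref{sec:lower} gives the lower bounds. The proofs are in the appendices.

\section{Basic Assumptions and Optimality Conditions}\label{sec:pre}

\paragraph{Basic notation and concepts.}
Norms are Euclidean. We fix a nonzero symmetric matrix $Q\succeq K^\top K$ and put $\nm{x}_Q:=\ip{Qx,x}^{1/2}$. The letter $C$ denotes absolute constants, and $a\lesssim b$ means $a\le Cb$. Logarithms are natural. The following assumption is in force in Sections~\ref{sec:convex} and~\ref{sec:strong}.

\begin{assumption}\label{as:basic}
The function $f$ is proper, closed, and convex, and $g$ is convex and finite. Problem \eqref{eq:P} has a solution $x^\star$. The $x$-subproblems in \eqref{eq:alg} have solutions, which is automatic if $Q\succ0$.
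\end{assumption}

Most results also use the next assumption. It holds with $D\le 2M_g$ if $g$ is $M_g$-Lipschitz continuous.

\begin{assumption}\label{as:lip}
The set $\dom g^*$ has finite diameter $D$.
\end{assumption}

We let $\mu,\nu\ge0$ be such that $f-\frac\mu2\nm{\cdot}_Q^2$ and $g^*-\frac\nu2\nm{\cdot}^2$ are convex. Both may be zero.

\paragraph{Optimality conditions.}
Since $g$ is continuous, there is a $y^\star$ with $-K^\top y^\star\in\partial f(x^\star)$ and $Kx^\star\in\partial g^*(y^\star)$. Consequently,
\begin{equation}\label{eq:saddle}
\Lc(x,y^\star)\ge F^\star+\tfrac\mu2\nm{x-x^\star}_Q^2,\qquad \Lc(x^\star,y)\le F^\star-\tfrac\nu2\nm{y-y^\star}^2 .
\end{equation}
For $\rho>0$, we measure the violation of the optimality conditions by
\[
\Rc_\rho(x,y)^2:=\frac{\dist^2\big(0,\partial f(x)+K^\top y\big)}{\rho\nm Q}+\rho\,\dist^2\big(0,\partial g^*(y)-Kx\big).
\]

\section{Step-Size Rules for the General Convex Case}\label{sec:convex}

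\subsection{The algorithm and one-iteration analysis}\label{sec:alg}
Choose $x^0\in\R^p$ and $\lambda^0=y^0\in\dom g^*$, and put $R:=\nm{x^0-x^\star}_Q$. For $k\ge1$, compute
\begin{equation}\label{eq:alg}
\left\{\begin{aligned}
y^k&:=\prox_{\rho_kg^*}\big(\lambda^{k-1}+\rho_kKx^{k-1}\big),\\
x^k&\in\argmin_x\big\{f(x)+\ip{Kx,y^k}+\tfrac{\rho_k}2\nm{x-x^{k-1}}_Q^2\big\},\\
\lambda^k&:=y^k+\rho_kK(x^k-x^{k-1}).
\end{aligned}\right.
\end{equation}
We write $\rho_0:=\rho_1$ for the initial penalty. The scheme has two standard special cases.
\begin{itemize}
\item For $Q=\nm K^2I$, it is the Chambolle--Pock method with dual step $\rho_k$, primal step $1/(\rho_k\nm K^2)$, and extrapolation factor $\rho_{k-1}/\rho_k$. This is the variable-step form in \cite[Algorithm~2]{CP11}.
\item For $Q=K^\top K$, it is ADMM with penalty $\rho_k$ and multiplier $\lambda^k$, applied to $\min\{f(x)+g(r): Kx=r\}$. If also $K=I$, it is Douglas--Rachford splitting.
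\end{itemize}

For the upper bounds we may assume that $Q=K^\top K$. To see this, append the rows of $(Q-K^\top K)^{1/2}$ to $K$, let $g$ ignore the new coordinates, and pad $y^0$ with zeros. Then every $y^k$ is padded with zeros. The quantities $x^k$, $F$, $R$, $D$, $\mu$, $\nu$, and $\Rc_\rho$ are unchanged. The next three lemmas refer to this lifted problem. They are proved in Appendix~\ref{app:lemmas}, and the first one is standard.

\begin{lemma}\label{le:step}
For $k\ge1$, $z\in\dom f$, and $w\in\dom g^*$,
\begin{align*}
\Lc(x^k,w)-\Lc(z,y^k)\le{}&\tfrac{\rho_k}2\nm{x^{k-1}-z}_Q^2-\tfrac{\rho_k+\mu}2\nm{x^k-z}_Q^2-\tfrac\nu2\nm{y^k-w}^2\\
&+\tfrac1{2\rho_k}\big[\nm{\lambda^{k-1}-w}^2-\nm{\lambda^{k-1}-y^k}^2-\nm{\lambda^k-w}^2\big].
\end{align*}
\end{lemma}

Summing this inequality with $(z,w)$ fixed gives ergodic rates. Instead, we let $z$ average the past primal iterates and let $w$ average the future dual iterates. These averages occur only in the analysis.

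\begin{lemma}\label{le:last}
Let $0\le m<N$, and let $\gamma_{m+1},\dots,\gamma_N\in(0,1]$ satisfy
\begin{equation}\label{eq:cond}
(1-\gamma_k)^2\gamma_{k+1}\rho_{k+1}\le\gamma_k\rho_k\qquad(m<k<N).
\end{equation}
Put $b_k:=\gamma_k/\rho_k$ for $k>m$, and let $b_m>0$ be arbitrary. Given $z_m:=z\in\dom f$, define
\[
z_k:=(1-\gamma_k)z_{k-1}+\gamma_kx^k,\qquad w_N\in\partial g(Kz_N),\qquad w_{k-1}:=(1-\gamma_k)w_k+\gamma_ky^k .
\]
Then every $w_k$ lies in $\dom g^*$, and
\begin{align*}
F(z_N)+\tfrac{\gamma_N\rho_N}2\nm{x^N-z_N}_Q^2\le{}&\Lc(z,w_m)+\tfrac{\gamma_{m+1}\rho_{m+1}}2\nm{x^m-z}_Q^2+\tfrac{b_m}2\nm{\lambda^m-w_m}^2\\
&+\frac12\sum_{k=m+1}^N\Big[b_k\Big(\frac{b_k}{b_{k-1}}-1+2\gamma_k\Big)-\nu\gamma_k\Big]\nm{y^k-w_k}^2 .
\end{align*}
\end{lemma}

If $\gamma_N=1$, then $z_N=x^N$, and the lemma bounds the last iterate. This suffices when the horizon is known. Otherwise we also need to track the residual. Define
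\[
s^k:=\frac{\lambda^k-y^{k+1}}{\rho_{k+1}},\qquad E_k:=\rho_{k+1}\nm{s^k}^2,\qquad \ell_k:=\Lc(x^k,y^{k+1}).
\]

\begin{lemma}\label{le:adiabatic}
Statement \textup{(a)} holds for $k\ge1$, and the others hold for $k\ge2$.
\begin{itemize}
\item[\textup{(a)}] $\Rc_{\rho_{k+1}}(x^k,y^{k+1})^2\le2E_k$. For all $z$, we have $\ell_k\le F(z)+\rho_{k+1}\nm{s^k}\nm{x^k-z}_Q$. Under Assumption~\ref{as:lip}, $F(x^k)\le\ell_k+D\nm{s^k}$.
\item[\textup{(b)}] \textup{(Adiabatic inequality.)} For arbitrary penalties,
\begin{equation}\label{eq:adiabatic}
E_k\le\Big(1+\frac{(\rho_{k+1}-\rho_k)^2}{\rho_k\rho_{k+1}}\Big)E_{k-1}+\Big(1-\frac{\rho_k}{\rho_{k+1}}\Big)(\ell_k-\ell_{k-1}).
\end{equation}
\item[\textup{(c)}] If $\rho_{k+1}=\rho_k$, then $E_k+\rho_k\nm{s^k-s^{k-1}}^2\le E_{k-1}$ and
\[
\ell_k-\ell_{k-1}\le-E_k-\ip{y^{k+1}-y^k,s^k+s^{k-1}}.
\]
\item[\textup{(d)}] If $\rho_k\le\rho_{k+1}\le2\rho_k$, then $E_k\le8E_{k-1}$ and $\ell_k\le\ell_{k-1}+4E_{k-1}$.
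\end{itemize}
\end{lemma}

In \eqref{eq:adiabatic}, the first-order effect of changing the penalty is an increment of $\ell_k$, so it telescopes when the penalty changes geometrically. The remaining effect is of second order. A slowly varying penalty can therefore move by a very large factor at little cost, much as a slowly perturbed oscillator preserves its action.

\subsection{Parameter updates}
We use three rules, each starting from a given $\rho_1=\rho_0>0$.

\emph{Terminal rule.} For a horizon $N$, set
\begin{equation}\label{eq:terminal}
\rho_k:=\frac{\rho_0N(N+1)}{(N-k+1)(N-k+2)}\qquad(1\le k\le N).
\end{equation}

\emph{Cyclic rule with growth factor $\omega\in\{1,2\}$.} Set $\rho_2:=\rho_0$. For $j\ge10$, put $T_j:=2^j$, and let $m_{10}:=1$ and $m_{j+1}:=m_j+4T_j+1$. In cycle $j$, with $m=m_j$, $T=T_j$, and $q:=T^{2/T}$, set
\begin{equation}\label{eq:cyclic}
\frac{\rho_{k+1}}{\rho_k}:=\begin{cases}
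1,& m<k\le m+T\quad\text{(low phase)},\\
q,& m+T<k\le m+2T\quad\text{(ascent)},\\
1,& m+2T<k\le m+3T\quad\text{(high phase)},\\
1/q,& m+3T<k\le m+4T\quad\text{(descent)},\\
\omega,& k=m+4T+1.
\end{cases}
\end{equation}
In each cycle the penalty rises by the factor $T^2$ and then comes back.

\emph{Monotone rule.} Set
\begin{equation}\label{eq:monotone}
\rho_{k+1}:=2^{j/4}\rho_0\qquad(2^j\le k<2^{j+1},\ j\ge0).
\end{equation}

\subsection{Convergence analysis}
The next three theorems are proved in Appendix~\ref{app:convex}. Put $\Theta_0:=\rho_0R^2+D^2/\rho_0$.

\begin{theorem}[$\Oc(1/N)$ rate with a horizon]\label{th:terminal}
Let Assumption~\ref{as:lip} hold and use \eqref{eq:terminal}. Put $\bar y^N:=\sum_{k=1}^N\frac{2(N-k+1)}{N(N+1)}y^k$. Then, for all $x\in\dom f$,
\[
F(x^N)-\Lc(x,\bar y^N)\le\frac1N\Big[\rho_0\nm{x^0-x}_Q^2+\frac{4D^2}{\rho_0}\Big].
\]
In particular, $F(x^N)-F^\star\le(\rho_0R^2+4D^2/\rho_0)/N$. For $\rho_0=2D/R$, this bound equals $4RD/N$.
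\end{theorem}

\begin{theorem}[$\Oc(\log k/k)$ rate with no horizon]\label{th:cyclic}
Let Assumption~\ref{as:lip} hold and use \eqref{eq:cyclic} with $\omega=1$. Then, for all $k\ge1$,
\[
F(x^k)-F^\star\le\frac{C\Theta_0\log(k+1)}k,\qquad
\Rc_{\rho_{k+1}}(x^k,y^{k+1})\le\frac{C\sqrt{\Theta_0}\log(k+1)}k .
\]
\end{theorem}

In the low phases, $\rho_{k+1}=\rho_0$. There the second bound controls both optimality conditions at the rate $\Oc(\log k/k)$, without averaging either variable.

\begin{theorem}[$\Oc(k^{-3/4})$ rate with a monotone penalty]\label{th:monotone}
Let Assumption~\ref{as:lip} hold and use \eqref{eq:monotone}. Then $F(x^k)-F^\star\le C\Theta_0k^{-3/4}$ for all $k\ge1$.
\end{theorem}

\subsection{Application to constrained problems}
Consider $\min\{f(x):Kx=b\}$, with a solution $x^\star$ and a Lagrange multiplier $y^\star$. Choose $B>0$ with $B\ge2\nm{y^\star}$, and take $g:=B\nm{\cdot-b}$. Then $D=2B$. The first line of \eqref{eq:alg} becomes the projection of $\lambda^{k-1}+\rho_k(Kx^{k-1}-b)$ onto the ball of radius $B$.

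\begin{corollary}
Let $\varepsilon_k$ be the bound on $F(x^k)-F^\star$ in any of Theorems~\ref{th:terminal}--\ref{th:monotone} or~\ref{th:strong}, with $D=2B$. Then $|f(x^k)-f(x^\star)|\le\varepsilon_k$ and $\nm{Kx^k-b}\le2\varepsilon_k/B$.
\end{corollary}

Indeed, $f(x)-f(x^\star)\ge-\frac B2\nm{Kx-b}$ for all $x$, so $x^\star$ minimizes $F$. Combining this inequality with $f(x^k)-f(x^\star)+B\nm{Kx^k-b}\le\varepsilon_k$ gives both claims.

\section{Step-Size Rules for the Strongly Convex and Smooth Cases}\label{sec:strong}

\subsection{Parameter updates}
The algorithm is still \eqref{eq:alg}, with one proximal step for each function. For a horizon $N=2m$, we run a warm-up of $m$ steps and then the terminal rule:
\begin{equation}\label{eq:twophase}
\rho_{m+i}:=\frac{\beta\,m(m+1)}{(m-i+1)(m-i+2)}\qquad(1\le i\le m).
\end{equation}
The warm-up penalties and $\beta$ are
\begin{align}
&\rho_k:=\frac{\mu k}2\quad(1\le k\le m),&&\beta:=\frac{\mu(m+1)}2&&\text{if }\mu>0,\label{eq:warm1}\\
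&\rho_k:=\frac{2L_g}{k+1}\quad(1\le k\le m),&&\beta:=\frac{4L_g}m&&\text{if $\nabla g$ is $L_g$-Lipschitz.}\label{eq:warm2}
\end{align}
For the Chambolle--Pock method and a $\mu_f$-strongly convex $f$, we have $\mu=\mu_f/\nm K^2$.

\subsection{Convergence analysis}
Both theorems are proved in Appendix~\ref{app:strong}.

\begin{theorem}[Strongly convex $f$]\label{th:strong}
Let $\mu>0$ and let Assumption~\ref{as:lip} hold.
\begin{itemize}
\item[\textup{(a)}] With \eqref{eq:twophase} and \eqref{eq:warm1}, $F(x^N)-F^\star\le4\big(\mu R^2+14D^2/\mu\big)/N^2$.
\item[\textup{(b)}] With \eqref{eq:cyclic}, $\omega=2$, and $\rho_0=2^9\mu$, we have for all $k\ge1$
\[
F(x^k)-F^\star\le C\Big(\mu R^2+\frac{D^2}\mu\Big)\frac{\log(k+1)}{k^2}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Smooth $g$]\label{th:smooth}
Let $\nabla g$ be $L_g$-Lipschitz continuous; Assumption~\ref{as:lip} is not required. With \eqref{eq:twophase} and \eqref{eq:warm2},
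\[
F(x^N)-F^\star\le\frac{16}{N^2}\Big[L_gR^2+\frac{\nm{y^0-y^\star}^2}{L_g}\Big].
\]
If $y^0=\nabla g(Kx^0)$, the right-hand side is at most $32L_gR^2/N^2$.
\end{theorem}

\begin{remark}[Optimal rates]
In high dimension, the orders in Theorems~\ref{th:terminal}, \ref{th:strong}(a), and~\ref{th:smooth} match the lower bounds for first-order methods with proximal oracles \cite{OX,WS}. In particular, Douglas--Rachford splitting attains Nesterov's $1/N^2$ rate through its step-sizes alone.
\end{remark}

\section{Lower Bounds}\label{sec:lower}
Fix a pre-defined sequence $\{\rho_k\}$. Let $e_k$ be the supremum of $F(x^k)-F^\star$ over all instances and starting points with $Q=I$, $\nm K\le1$, $R\le1$, and $g$ $1$-Lipschitz continuous.

\begin{theorem}\label{th:lower}\leavevmode
\begin{itemize}
\item[\textup{(a)}] If $\{\rho_k\}$ is nondecreasing, then $\limsup_{k\to\infty}k^{3/4}e_k\ge1/8$.
\item[\textup{(b)}] Let $\{\rho_k\}$ be arbitrary and $N\ge2$. Take $p=n=1$, $f=0$, $g^*=0$, $K=N^{-1/2}$, and $Q=1$. Then some starting point at distance $1$ from the saddle point gives $\Rc_1(x^N,y^{N+1})\ge1/(2\sqrt N)$.
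\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. By the lifting of Section~\ref{sec:alg}, these are also instances of ADMM. Part (a) shows that Theorem~\ref{th:monotone} is sharp, and that no nondecreasing rule can replace the one in Theorem~\ref{th:cyclic}. Part (b) shows that the residual bound of Theorem~\ref{th:cyclic} fails if $D$ is replaced by $\nm{y^0-y^\star}$.

\begin{remark}
We do not know whether the logarithms in Theorems~\ref{th:cyclic} and~\ref{th:strong}(b) are necessary. The constants in the cyclic rule were chosen to keep the proof short and have not been tuned numerically.
\end{remark}

\appendix

\section{Some Elementary Results and the Basic Estimates}\label{app:lemmas}

Let $a,b>0$, $\gamma\in[0,1]$, and $w':=(1-\gamma)w+\gamma y$. Then
\begin{equation}\label{eq:elem}
b\big[\nm{\lambda-w}^2-\nm{\lambda-y}^2\big]\le a\nm{\lambda-w'}^2+b\Big(\frac ba-1+2\gamma\Big)\nm{y-w}^2 .
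\end{equation}
Indeed, the bracket equals $2\ip{\lambda-w',y-w}+(2\gamma-1)\nm{y-w}^2$, and Young's inequality applies.

With $Q=K^\top K$, the optimality conditions of \eqref{eq:alg} are
\begin{equation}\label{eq:opt}
-K^\top\lambda^k\in\partial f(x^k),\qquad r^k:=Kx^{k-1}+s^{k-1}\in\partial g^*(y^k)\qquad(k\ge1).
\end{equation}

\subsection{The proof of Lemma~\ref{le:step}}
The $x$-subproblem is $(\rho_k+\mu)$-strongly convex in $\nm\cdot_Q$. Hence
\[
f(x^k)-f(z)+\ip{K(x^k-z),y^k}\le\tfrac{\rho_k}2\nm{x^{k-1}-z}_Q^2-\tfrac{\rho_k+\mu}2\nm{x^k-z}_Q^2-\tfrac{\rho_k}2\nm{x^k-x^{k-1}}_Q^2 .
\]
Since $r^k-Kx^k=(\lambda^{k-1}-\lambda^k)/\rho_k$, the second inclusion in \eqref{eq:opt} gives
\[
g^*(y^k)-g^*(w)+\ip{Kx^k,w-y^k}\le\tfrac1{\rho_k}\ip{\lambda^{k-1}-\lambda^k,y^k-w}-\tfrac\nu2\nm{y^k-w}^2 .
\]
Add the two inequalities and use
\[
2\ip{\lambda^{k-1}-\lambda^k,y^k-w}=\nm{\lambda^{k-1}-w}^2-\nm{\lambda^{k-1}-y^k}^2-\nm{\lambda^k-w}^2+\nm{\lambda^k-y^k}^2 .
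\]
The last term equals $\rho_k^2\nm{x^k-x^{k-1}}_Q^2$, so it cancels. \qed

\subsection{Distance estimates}
Put $X_k:=\nm{x^k-x^\star}_Q^2$, $\Lambda_k:=\nm{\lambda^k-y^\star}^2$, and $V_k:=X_k+\Lambda_k/\rho_k^2$. Lemma~\ref{le:step} at $(x^\star,y^\star)$ and \eqref{eq:saddle} give
\begin{equation}\label{eq:dist1}
\Big(1+\frac{2\mu}{\rho_k}\Big)X_k+\frac{\Lambda_k}{\rho_k^2}\le X_{k-1}+\frac{\Lambda_{k-1}-\nm{\lambda^{k-1}-y^k}^2}{\rho_k^2}-\frac{2\nu}{\rho_k}\nm{y^k-y^\star}^2 .
\end{equation}
By \eqref{eq:elem} with $\gamma=0$, for every $a>0$,
\begin{equation}\label{eq:dist2}
\Big(1+\frac{2\mu}{\rho_k}\Big)X_k+\frac{\Lambda_k}{\rho_k^2}\le X_{k-1}+a\Lambda_{k-1}+\frac1{\rho_k^2}\Big(\frac1{a\rho_k^2}-1-2\nu\rho_k\Big)\nm{y^k-y^\star}^2 .
\end{equation}
Take $a=\rho_{k-1}^{-2}$. If Assumption~\ref{as:lip} holds and $\rho_{k-1}^2\le2\rho_k^2$, we obtain
\begin{equation}\label{eq:dist3}
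V_k\le V_{k-1}+2D^2\max\big\{\rho_k^{-2}-\rho_{k-1}^{-2},0\big\}.
\end{equation}
Under Assumption~\ref{as:lip} we also have $V_1\le V_0\le\Theta_0/\rho_0$. If $\rho_2=\rho_0$, then \eqref{eq:dist1} at $k=2$ and Lemma~\ref{le:adiabatic}(a) therefore yield
\begin{equation}\label{eq:start}
E_1\le\Theta_0,\qquad F(x^1)-F^\star\le2\Theta_0 .
\end{equation}

\subsection{The proof of Lemma~\ref{le:last}}
The points $w_k$ are convex combinations of points of $\dom g^*$. Since $\Lc$ is convex-concave,
\begin{align*}
\Lc(z_k,w_k)&\le(1-\gamma_k)\Lc(z_{k-1},w_k)+\gamma_k\Lc(x^k,w_k),\\
\Lc(z_{k-1},w_{k-1})&\ge(1-\gamma_k)\Lc(z_{k-1},w_k)+\gamma_k\Lc(z_{k-1},y^k).
\end{align*}
Subtract, sum over $k$, and use $\Lc(z_N,w_N)=F(z_N)$. This gives
\[
F(z_N)-\Lc(z,w_m)\le\sum_{k=m+1}^N\gamma_k\big[\Lc(x^k,w_k)-\Lc(z_{k-1},y^k)\big].
\]
Apply Lemma~\ref{le:step} to each bracket, dropping $\mu$. Since $x^k-z_k=(1-\gamma_k)(x^k-z_{k-1})$, condition \eqref{eq:cond} implies
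\[
\gamma_{k+1}\rho_{k+1}\nm{x^k-z_k}_Q^2\le\gamma_k\rho_k\nm{x^k-z_{k-1}}_Q^2 .
\]
The primal terms therefore sum to at most $\frac{\gamma_{m+1}\rho_{m+1}}2\nm{x^m-z}_Q^2-\frac{\gamma_N\rho_N}2\nm{x^N-z_N}_Q^2$. For the dual terms, \eqref{eq:elem} gives
\[
b_k\big[\nm{\lambda^{k-1}-w_k}^2-\nm{\lambda^{k-1}-y^k}^2\big]\le b_{k-1}\nm{\lambda^{k-1}-w_{k-1}}^2+b_k\Big(\frac{b_k}{b_{k-1}}-1+2\gamma_k\Big)\nm{y^k-w_k}^2 .
\]
The terms $b_k\nm{\lambda^k-w_k}^2$ now telescope, which proves the lemma. \qed

\subsection{The proof of Lemma~\ref{le:adiabatic}}
(a) By \eqref{eq:opt},
\[
-\rho_{k+1}K^\top s^k\in\partial f(x^k)+K^\top y^{k+1},\qquad s^k\in\partial g^*(y^{k+1})-Kx^k .
\]
This gives the bound on $\Rc$. The two vectors are subgradients of $\Lc(\cdot,y^{k+1})$ at $x^k$ and of $-\Lc(x^k,\cdot)$ at $y^{k+1}$, respectively. The other two bounds follow because $F=\sup_y\Lc(\cdot,y)$.

For the remaining parts, abbreviate
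\[
\rho:=\rho_k,\quad\rho':=\rho_{k+1},\quad\Delta:=\rho'-\rho,\quad s:=s^k,\quad s_-:=s^{k-1},\quad\delta:=s-s_-,\quad d:=K(x^k-x^{k-1}).
\]
From \eqref{eq:alg} and \eqref{eq:opt},
\[
\lambda^k-\lambda^{k-1}=\rho(d-s_-),\qquad y^{k+1}-y^k=\rho d-\rho's,\qquad r^{k+1}-r^k=d+\delta .
\]
Monotonicity of $\partial f$ and $\partial g^*$ gives
\[
\sigma_f:=\rho\ip{s_--d,d}\ge0,\qquad \sigma_g:=\ip{\rho d-\rho's,d+\delta}\ge0 .
\]
The first inequality implies $\ip{s_-,d}\ge0$, $\nm d\le\nm{s_-}$, and $\nm{s_--d}\le\nm{s_-}$. The sum of the two is
\begin{equation}\label{eq:sigma}
\sigma:=\sigma_f+\sigma_g=-\rho'\ip{\delta,s}-\Delta\ip{s,d}\ge0 .
\end{equation}
Since $2\ip{\delta,s}=\nm s^2-\nm{s_-}^2+\nm\delta^2$, this can be written as
\begin{equation}\label{eq:dE}
E_k-E_{k-1}=\Delta\big(\nm{s_-}^2-2\ip{s,d}\big)-\rho'\nm\delta^2-2\sigma .
\end{equation}

Next, Fenchel's equality gives $\ell_k=f(x^k)+g(r^{k+1})-\ip{y^{k+1},s^k}$. The subgradient inequalities at both endpoints show that
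\[
0\le-\ip{\lambda^k,d}-\big[f(x^k)-f(x^{k-1})\big]\le\sigma_f,\qquad
0\le\ip{y^{k+1},d+\delta}-\big[g(r^{k+1})-g(r^k)\big]\le\sigma_g .
\]
Hence, for some $\alpha\in[0,\sigma]$,
\begin{equation}\label{eq:dl}
\ell_k-\ell_{k-1}=-\rho'\ip{s,d}-\ip{y^{k+1}-y^k,s_-}-\alpha=\rho'\ip{s,s_--d}-\rho\ip{s_-,d}-\alpha .
\end{equation}

(b) Subtract $\Delta/\rho'$ times \eqref{eq:dl} from \eqref{eq:dE}:
\[
E_k-E_{k-1}-\frac\Delta{\rho'}(\ell_k-\ell_{k-1})=-\Delta\ip{\delta,s_-+d}-\rho'\nm\delta^2-\frac{\Delta^2}{\rho'}\ip{s_-,d}-\Big(2\sigma-\frac\Delta{\rho'}\alpha\Big).
\]
The last two terms are nonpositive, because $\ip{s_-,d}\ge0$ and $\Delta<\rho'$. The first two sum to at most $\Delta^2\nm{s_-+d}^2/(4\rho')\le\Delta^2E_{k-1}/(\rho\rho')$.

(c) Put $\Delta=0$ in \eqref{eq:dE}, and substitute $\rho d=y^{k+1}-y^k+\rho s$ in the first form of \eqref{eq:dl}.

(d) By \eqref{eq:sigma}, $\rho'\nm s^2\le\rho'\nm s\nm{s_-}+\Delta\nm s\nm d$. Thus $\nm s\le2\nm{s_-}$ and $E_k\le8E_{k-1}$. The second form of \eqref{eq:dl} gives $\ell_k-\ell_{k-1}\le2\rho'\nm{s_-}^2\le4E_{k-1}$. \qed

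\section{Technical Proofs in Section~\ref{sec:convex}: General Convex Case}\label{app:convex}

\subsection{The proof of Theorem~\ref{th:terminal}}
We allow the terminal rule to start after $m$ steps, as Section~\ref{sec:strong} requires. Let $N=m+M$ and $\beta>0$. For $m<k\le N$, write $j=j(k):=N-k+1$, and suppose that $\rho_k=\beta M(M+1)/(j(j+1))$.

Apply Lemma~\ref{le:last} with $\gamma_k:=2/(j+1)$. Then $\gamma_N=1$. Condition \eqref{eq:cond} holds because the ratio of its two sides is $(j-1)/j$. We have $b_k=2j/(\beta M(M+1))$, and we choose $b_m:=2/(\beta M)$. Then $b_k/b_{k-1}-1+2\gamma_k=3/(j+1)$ for all $k$. The lemma gives
\begin{equation}\label{eq:term}
\begin{aligned}
F(x^N)-\Lc(z,w_m)\le{}&\frac{\beta\nm{x^m-z}_Q^2}M+\frac{\nm{\lambda^m-w_m}^2}{\beta M}\\
&+\sum_{k=m+1}^N\Big[\frac{3j}{\beta M(M+1)}-\nu\Big]\frac{\nm{y^k-w_k}^2}{j+1}.
\end{aligned}
\end{equation}
Under Assumption~\ref{as:lip}, the sum is at most $3D^2/(\beta M)$.

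Now take $m=0$ and $\beta=\rho_0$. Then $\nm{\lambda^0-w_0}\le D$ and $w_0=\sum_k\gamma_k\prod_{i<k}(1-\gamma_i)\,y^k=\bar y^N$. This proves the first claim. The second follows from $\Lc(x^\star,\bar y^N)\le F^\star$. \qed

\subsection{Two tools for the horizon-free rules}
Let Assumption~\ref{as:lip} hold and put $u_k:=\ell_k-F^\star$. Lemma~\ref{le:adiabatic}(a) gives
\begin{equation}\label{eq:u}
0\le F(x^k)-F^\star\le u_k+D\sqrt{E_k/\rho_{k+1}} .
\end{equation}
Together with Young's inequality, it also gives
\[
\ell_N\le F(z_N)+\tfrac{\gamma_N\rho_N}2\nm{x^N-z_N}_Q^2+\frac{\rho_{N+1}E_N}{2\gamma_N\rho_N}.
\]
Suppose that \eqref{eq:cond} holds and that $b_k\le(1+\gamma_k)b_{k-1}$ for $m+1<k\le N$. Then Lemma~\ref{le:last} with $b_m:=b_{m+1}$ yields
\begin{equation}\label{eq:window}
\begin{aligned}
u_N\le{}&F(z)-F^\star+\frac{\gamma_{m+1}\rho_{m+1}}2\nm{x^m-z}_Q^2+\frac{\gamma_{m+1}}{2\rho_{m+1}}\nm{\lambda^m-w_m}^2\\
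&+\frac{3D^2}2\sum_{k=m+1}^N\frac{\gamma_k^2}{\rho_k}+\frac{\rho_{N+1}E_N}{2\gamma_N\rho_N}.
\end{aligned}
\end{equation}

The second tool is a rescaling. Given $\beta,\Theta>0$, put $t:=\sqrt{\Theta/\beta}$ and replace $(f,g,\rho_k)$ by $(f(t\,\cdot)/\Theta,\,g(t\,\cdot)/\Theta,\,\rho_k/\beta)$. The iterates become $x^k/t$ and $ty^k/\Theta$. Objective values and $E_k$ are divided by $\Theta$. The quantities $X_k$ and $D^2$ become $\beta X_k/\Theta$ and $D^2/(\beta\Theta)$.

\subsection{Analysis of one cycle}

\begin{lemma}\label{le:cycle}
Let Assumption~\ref{as:lip} hold. Consider cycle $j$ of \eqref{eq:cyclic}, and put $m:=m_j$, $m':=m_{j+1}$, $\beta:=\rho_{m+1}$, and $\kappa:=1-1/q$. Let $\Theta>0$ satisfy $D^2\le\beta\Theta$ and $\beta X_m\le\Theta\log T$. Put $A:=E_m+\kappa^2\Theta$. Then:
\begin{itemize}
\item[\textup{(i)}] $E_k\lesssim A$ for $m\le k\le m'$, and $E_{m'}\lesssim\kappa^2\Theta+A/\log T$.
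\item[\textup{(ii)}] $F(x^k)-F^\star\lesssim A/\kappa$ for $m+T\le k\le m'$.
\item[\textup{(iii)}] $F(x^k)-F(x^m)\lesssim A/\kappa$ for $m<k<m+T$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that $\beta=\Theta=1$. Then $D\le1$ and $X_m\le\log T$. Put $\eta:=(q-1)^2/q$. Since $T\ge2^{10}$ and $A\ge\kappa^2$,
\[
\frac{\log T}T\le\kappa\le\frac{2\log T}T,\qquad q^2\le2,\qquad T\eta\le\frac14,\qquad \kappa\le\sqrt A\le\frac A\kappa .
\]
All penalties in the cycle are at least $1$, so \eqref{eq:u} gives $u_k\ge-\sqrt{E_k}$.

\emph{Step 1: an upper bound on $u_N$ for $m<N\le m+3T$.} Put $a:=\min\{N,m+T\}$ and
\[
\frac1{\gamma_k}:=\frac1{2\kappa}+\max\{a-k,0\}\qquad(m<k\le N).
\]
For $k<a$, the penalty is constant and $(1-\gamma_k)\gamma_{k+1}=\gamma_k$. For $k\ge a$, we have $\gamma_k=2\kappa$, $\rho_{k+1}\le q\rho_k$, and $(1-2\kappa)^2q\le1$. So \eqref{eq:cond} holds. Moreover, $b_k/b_{k-1}\le\gamma_k/\gamma_{k-1}\le1+\gamma_k$, and
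\[
\sum_{k=m+1}^N\frac{\gamma_k^2}{\rho_k}\le\sum_{i\ge0}\Big(\frac1{2\kappa}+i\Big)^{-2}+4\kappa^2\Big(\sum_{i\ge0}q^{-i}+\frac T{T^2}\Big)\lesssim\kappa .
\]
Also $\nm{\lambda^m-w_m}\le\nm{\lambda^m-y^{m+1}}+D\le\sqrt{E_m}+1$.

If $N\ge m+T$, apply \eqref{eq:window} with $z=x^\star$, and note that $\gamma_{m+1}X_m\le(\log T)/T\le\kappa$. If $N<m+T$, apply it with $z=x^m$. We obtain
\begin{equation}\label{eq:uN}
u_N\le C\kappa(1+A)+\frac{E_N}{2\kappa}+\begin{cases}F(x^m)-F^\star,&N<m+T,\\0,&N\ge m+T.\end{cases}
\end{equation}
Here $\kappa(1+A)\le2A/\kappa$.

\emph{Step 2: the low phase and the ascent.} In the low phase, $E_k\le E_m\le A$ by Lemma~\ref{le:adiabatic}(c). Let $\bar E$ be the maximum of $E_k$ over $m+T\le k\le m+2T$. For $k$ in this range, summing \eqref{eq:adiabatic} gives
\[
E_k\le E_{m+T}+T\eta\bar E+\kappa(u_k-u_{m+T})\le CA+\tfrac14\bar E+\tfrac12E_k .
\]
We used \eqref{eq:uN} and $-\kappa u_{m+T}\le\kappa\sqrt A\le A$. Taking the maximum over $k$ gives $\bar E\lesssim A$.

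\emph{Step 3: the high phase.} Here the penalty equals $T^2$ and $E_k$ is nonincreasing. Hence $\nm{s^k}\lesssim\sqrt A/T$ for $m+2T\le k\le m+3T$. Sum the second inequality of Lemma~\ref{le:adiabatic}(c), and use $\nm{y^{k+1}-y^k}\le D\le1$ and \eqref{eq:uN}:
\[
TE_{m+3T}\le u_{m+2T}-u_{m+3T}+C\sqrt A\lesssim A/\kappa .
\]
Thus $E_{m+3T}\lesssim A/\log T$. Put $A':=\kappa^2+A/\log T$. Using \eqref{eq:uN} once more, we get
\begin{equation}\label{eq:peak}
E_{m+3T}\lesssim A',\qquad\kappa u_{m+3T}\lesssim A' .
\end{equation}

\emph{Step 4: the descent and the last step.} During the descent, $1-\rho_k/\rho_{k+1}=-q\kappa$. Let $\bar E$ now be the maximum of $E_k$ over $m+3T\le k\le m+4T$. Summing \eqref{eq:adiabatic} and using \eqref{eq:peak}, we have in this range
\[
E_k+q\kappa u_k\le E_{m+3T}+q\kappa u_{m+3T}+T\eta\bar E\le CA'+\tfrac14\bar E .
\]
On the other hand, $q\kappa u_k\ge-q\kappa\sqrt{E_k}\ge-\frac12E_k-\kappa^2$. It follows that $\bar E\lesssim A'$, and then that $u_k\lesssim A'/\kappa$. Lemma~\ref{le:adiabatic}(d) extends both bounds to $k=m'$.

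Since $A'\le2A$, Steps 2--4 prove (i). Parts (ii) and (iii) follow from \eqref{eq:u}, \eqref{eq:uN}, Step 4, and $\sqrt A\le A/\kappa$.
\end{proof}

We now chain the cycles, marking the quantities of cycle $j$ by the index $j$. Suppose that the hypotheses of Lemma~\ref{le:cycle} hold in every cycle, with numbers $\Theta_j$ such that $\Theta_{10}\ge\Theta_0$ and $\Theta_j\le2\Theta_{j+1}$.

Put $a_j:=E_{m_j}/(\kappa_j^2\Theta_j)$. By \eqref{eq:start}, $a_{10}\le C$. Since $\kappa_j\le4\kappa_{j+1}$, part (i) gives $a_{j+1}\le C(1+a_j/j)$. Hence $a_j$ is bounded by an absolute constant, and $A_j\lesssim\kappa_j^2\Theta_j$.

In part (iii), we bound $F(x^{m_j})-F^\star$ by part (ii) for the previous cycle, or by \eqref{eq:start} if $j=10$. Therefore
\begin{equation}\label{eq:chain}
E_k\lesssim\Theta_j\frac{\log^2T_j}{T_j^2},\qquad F(x^k)-F^\star\lesssim\Theta_j\frac{\log T_j}{T_j}\qquad(m_j\le k\le m_{j+1}).
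\end{equation}
In this range $k\le9T_j$, so $(\log T_j)/T_j\lesssim\log(k+1)/k$.

\subsection{The proof of Theorem~\ref{th:cyclic}}
Here $\beta_j=\rho_0$ for all $j$. By \eqref{eq:dist3}, $V_k$ can increase only during descents, and by at most $2D^2/\rho_0^2$ in each. Hence
\[
\rho_0X_{m_j}\le\big(1+2(j-10)\big)\Theta_0\le3\Theta_0\log T_j .
\]
So \eqref{eq:chain} holds with all $\Theta_j$ equal to any number larger than $3\Theta_0$. The theorem follows from \eqref{eq:chain} and Lemma~\ref{le:adiabatic}(a). \qed

\subsection{The proof of Theorem~\ref{th:monotone}}
Rescale so that $\rho_0=1$ and $R,D\le1$. Then $(k/2)^{1/4}\le\rho_k\le k^{1/4}$.

Fix $N\ge1$. Put $t_k:=\sqrt N+N-k$ and $\gamma_k:=\rho_N/(\rho_kt_k)$, so that $1/t_k\le\gamma_k\le1$. Condition \eqref{eq:cond} holds because $(1-\gamma_k)^2\le1-1/t_k$. Also $b_k/b_{k-1}\le1+1/t_k\le1+\gamma_k$ and $\gamma_1\le N^{-3/4}$. Splitting the sum at $N/2$ gives
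\[
\sum_{k=1}^N\frac{\gamma_k^2}{\rho_k}=\rho_N^2\sum_{k=1}^N\frac1{\rho_k^3t_k^2}\lesssim N^{-5/4}+N^{-3/4}.
\]
By \eqref{eq:window} with $m=0$ and $z=x^\star$,
\begin{equation}\label{eq:umono}
u_N\lesssim N^{-3/4}+\sqrt NE_N .
\end{equation}

Now let $T=2^j\ge2$. For $T<k<2T$, we have $\rho_{k+1}=\rho_k=\rho:=T^{1/4}$. By Lemma~\ref{le:adiabatic}(c), $E_k$ is nonincreasing for $T\le k<2T$, and $\sum_{T<k<2T}\nm{s^k-s^{k-1}}^2\le E_T/\rho$. Since $\nm{y^k-y^0}\le1$, summation by parts and the Cauchy--Schwarz inequality give
\[
\Big|\sum_{T<k<2T}\ip{y^{k+1}-y^k,s^k+s^{k-1}}\Big|\le4\sqrt{E_T/\rho}+2\sum_{T<k<2T}\nm{s^k-s^{k-1}}\lesssim\sqrt{TE_T/\rho}.
\]
Sum the second inequality of Lemma~\ref{le:adiabatic}(c), and use \eqref{eq:u} and \eqref{eq:umono}:
\[
(T-1)E_{2T-1}\lesssim T^{-3/4}+\sqrt TE_T+T^{3/8}\sqrt{E_T}.
\]
By Lemma~\ref{le:adiabatic}(d), $E_{2T}\le8E_{2T-1}$. Hence $a_j:=T^{5/4}E_T$ satisfies
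\[
a_{j+1}\le C\big(\sqrt{a_j}+2^{-j/2}(1+a_j)\big).
\]
Moreover, $a_1\le C$ by \eqref{eq:start} and Lemma~\ref{le:adiabatic}(d). So $a_j$ is bounded by an absolute constant, and $E_N\lesssim N^{-5/4}$ for all $N$. Substituting this into \eqref{eq:umono} and \eqref{eq:u} completes the proof. \qed

\section{Technical Proofs in Section~\ref{sec:strong}: Strongly Convex and Smooth Cases}\label{app:strong}

\subsection{The proof of Theorem~\ref{th:strong}}
(a) For $k\le m$, we have $\rho_{k+1}^2\le\rho_k(\rho_k+2\mu)$. Multiply \eqref{eq:dist1} by $\rho_k^2$ and telescope. Since $\beta=\rho_{m+1}$, this gives
\[
\beta^2X_m+\Lambda_m\le\mu^2R^2/4+D^2 .
\]
Apply \eqref{eq:term} with $M=m$ and $z=x^\star$, using $\nm{\lambda^m-w_m}^2\le2\Lambda_m+2D^2$:
\[
F(x^N)-F^\star\le\frac{\beta^2X_m+2\Lambda_m+5D^2}{\beta m}\le\frac{\mu^2R^2+14D^2}{\mu m^2}.
\]

(b) In cycle $j$, we have $\beta_j=\mu T_j/2$. Drop the index $j$ and put $\vartheta:=(1+2\mu/\beta)^{-1}=(1+4/T)^{-1}$. Then $\vartheta\ge1/2$ and $\vartheta^T\le1/50$.

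Let $U_k:=X_k+\vartheta\Lambda_k/\beta^2$. In the low phase, \eqref{eq:dist2} with $a=\vartheta/\beta^2$ gives
\[
U_k\le\vartheta U_{k-1}+(1-\vartheta)D^2/\beta^2 .
\]
Since $\rho_m\le\beta$, we have $U_m\le V_m$. Hence $V_{m+T}\le2U_{m+T}\le V_m/25+2D^2/\beta^2$. By \eqref{eq:dist3}, the rest of the cycle adds at most $2D^2/\beta^2$. As $\beta_{j+1}=2\beta_j$,
\[
\beta_{j+1}^2V_{m_{j+1}}\le\tfrac4{25}\beta_j^2V_{m_j}+16D^2 .
\]
Thus $\beta_j^2X_{m_j}\lesssim\rho_0^2R^2+D^2$ for all $j$. So \eqref{eq:chain} holds with $\Theta_j:=S/\beta_j$ for any $S>C(\rho_0^2R^2+D^2)$. Substituting $\beta_j=\mu T_j/2$ and $\rho_0=2^9\mu$ gives the claim. \qed

\subsection{The proof of Theorem~\ref{th:smooth}}
Here $\nu=1/L_g$. For $2\le k\le m$,
\[
\frac{\rho_{k-1}^2}{\rho_k^2}-1=\frac{2k+1}{k^2}\le\frac4{k+1}=2\nu\rho_k .
\]
For $k=1$, the left-hand side is zero because $\rho_0=\rho_1=L_g$. So \eqref{eq:dist2} with $a=\rho_{k-1}^{-2}$ gives $V_m\le V_0=R^2+\nm{y^0-y^\star}^2/L_g^2$.

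Apply \eqref{eq:term} with $M=m$ and $z=x^\star$. Since $\beta m=4/\nu$, every term of the sum is nonpositive. Furthermore,
\[
\frac{\nm{\lambda^m-w_m}^2}{\beta m}\le\frac{2\Lambda_m}{\beta m}+\frac\nu2\nm{w_m-y^\star}^2 ,
\]
and the last term is at most $F^\star-\Lc(x^\star,w_m)$ by \eqref{eq:saddle}. Because $\beta\ge2\rho_m$, we conclude that
\[
F(x^N)-F^\star\le\frac\beta m\Big(X_m+\frac{2\Lambda_m}{\beta^2}\Big)\le\frac{4L_g}{m^2}V_m\le\frac{16L_g}{N^2}V_0 .
\]
If $y^0=\nabla g(Kx^0)$, then $\nm{y^0-y^\star}\le L_gR$. \qed

\section{Technical Proofs in Section~\ref{sec:lower}: Lower Bounds}\label{app:lower}

All instances have $p=n=1$ and $Q=1$. For $N\ge2$, put $\theta:=N^{-1/2}$ and $c:=1-\theta^2$, so that $c^N\ge1/4$. For $f=0$, $g^*=0$, and $K=\theta$, scheme \eqref{eq:alg} is linear:
\begin{equation}\label{eq:linear}
y^k=\lambda^{k-1}+\theta\rho_kx^{k-1},\qquad x^k=x^{k-1}-\theta y^k/\rho_k,\qquad\lambda^k=cy^k .
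\end{equation}

\subsection{The proof of Theorem~\ref{th:lower}(a)}
\emph{Large penalties are slow.} Let $S_k:=\sum_{i\le k}1/\rho_i$. Take $g=0$, $K=0$, $x^0=1$, and $f(x)=|x|/(2S_k)$. Then $x^k=1/2$, so
\begin{equation}\label{eq:slow}
e_k\ge1/(4S_k).
\end{equation}

\emph{Small penalties oscillate.} Let $N\ge4$ and $h:=\lceil\sqrt N\rceil$. Run \eqref{eq:linear} from $x^0=0$, with $y^0\in(0,1]$ scaled so that $\max_{1\le k\le N}|y^k|=1$. This is possible because $y^1=y^0$. The projection onto $[-1,1]$ changes none of these points. So up to step $N$ they are also the iterates for $f=0$ and $g=|\cdot|$, where $F(x)-F^\star=\theta|x|$.

Put $W_k:=(\rho_kx^k)^2+c(y^k)^2$. Expanding \eqref{eq:linear} gives
\[
W_{k+1}=c\big[(\rho_{k+1}x^k)^2+c(y^k)^2\big]\ge cW_k ,
\]
because the penalty is nondecreasing. Starting from an index with $|y^k|=1$, we get $W_N\ge c^N\ge1/4$.

Suppose that $\rho_N|x^k|<1/10$ for all $N-h\le k\le N$. Then $|y^N|\ge0.48$, and by symmetry we may assume $y^N>0$. For $N-h\le k<N$, we have $cy^k=y^{k+1}-\theta\rho_{k+1}x^k\ge y^{k+1}-\theta/10$. Backward induction gives $y^k\ge0.38$ for $N-h<k\le N$. Hence
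\[
x^{N-h}-x^N=\sum_{k=N-h+1}^N\frac{\theta y^k}{\rho_k}\ge\frac{0.38}{\rho_N},
\]
which contradicts the supposition. Therefore
\begin{equation}\label{eq:osc}
\max_{N-h\le k\le N}e_k\ge\frac1{10\rho_N\sqrt N}.
\end{equation}

\emph{Conclusion.} Suppose that $e_k\le k^{-3/4}/8$ for all large $k$. By \eqref{eq:osc}, $\rho_N\ge(\frac45-o(1))N^{1/4}$, so $S_k\le(\frac53+o(1))k^{3/4}$. Then \eqref{eq:slow} gives $e_k\ge(\frac3{20}-o(1))k^{-3/4}$. This is a contradiction, since $\frac3{20}>\frac18$. \qed

\subsection{The proof of Theorem~\ref{th:lower}(b)}
Each step of \eqref{eq:linear} consists of two shears and a multiplication of one coordinate by $c$. Whatever the penalties are, the linear map $(x^0,y^0)\mapsto(x^N,y^{N+1})$ therefore has determinant $c^N\ge1/4$. So it maps some unit vector to a vector of norm at least $1/2$. The saddle point is the origin, and $\Rc_1(x,y)=\theta\sqrt{x^2+y^2}$. \qed

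\end{document}
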